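\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cd}{{\,\cdot\,}}
\newcommand{\bdy}{{\partial\K}}
\newcommand{\ext}{{\R^4\backslash\K}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Global existence for quasilinear wave systems]
{Sharp conditions for global existence for four dimensional quasilinear wave systems exterior to obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

We consider quadratic quasilinear wave equations outside an obstacle in four space dimensions, with a nonlinearity that may involve the undifferentiated solution. Metcalfe and Sogge \cite{MS4} proved that small solutions are global under two assumptions: the obstacle is star-shaped, and the nonlinearity contains no $u^2$ term. Our goal is to determine, for systems with any number of wave speeds, exactly which obstacles and which undifferentiated quadratic interactions can be allowed.

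Let $\K\subset\R^4$ be a compact set with smooth boundary and connected complement. It may be empty. Fix speeds $c_1,\dots,c_M>0$, not necessarily distinct, and write $\Box_c=\partial_t^2-c^2\Delta$. The unknown is $u=(u^1,\dots,u^M)$, where each block $u^I$ takes values in some $\R^{n_I}$, and the problem is
\begin{equation}\label{system}
\begin{cases}
\Box_{c_I}u^I=Q^I(u,u',u''),\quad (t,x)\in\R_+\times\ext,\\
u(t,\cd)|_\bdy=0,\\
u(0,\cd)=f,\quad\partial_tu(0,\cd)=g.
\end{cases}
\end{equation}
Here $u'=\partial u$ is the space-time gradient and, summing over $0\le\alpha,\beta\le4$,
\[
Q(u,u',u'')=A(u,u')+B^{\alpha\beta}(u,u')\partial_\alpha\partial_\beta u .
\]
The smooth function $A$ vanishes to second order at the origin. The $B^{\alpha\beta}=B^{\beta\alpha}$ are smooth symmetric matrices which vanish at the origin. The data are smooth and satisfy the compatibility conditions to infinite order. That is, every $\partial_t^ku(0,\cd)$, computed formally from the equation, vanishes on $\bdy$; see \cite{KSS2}.

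We list the permitted undifferentiated interactions in a set $\PP$ of triples $(I,J,K)$, symmetric in $J$ and $K$. The system is \emph{of type $\PP$} if
\[
(\partial_{u^J}\partial_{u^K}A^I)(0,0)=0\quad\text{whenever }(I,J,K)\notin\PP .
\]
Thus a product of $u^J$ and $u^K$ may appear in the equation for $u^I$ only if $(I,J,K)\in\PP$. Quadratic terms which contain a derivative, and all higher order terms, are unrestricted. Our condition on $\PP$ is that there be numbers $d_1,\dots,d_M\ge0$ such that, for every $(I,J,K)\in\PP$,
\begin{equation}\label{W}
d_I\ge d_J+d_K,\qquad\text{and}\qquad d_I>0\ \text{ if }c_J=c_K .
\end{equation}
As this condition is homogeneous, we always take $d_I\le10^{-3}$.

Let $\RR(\lambda)=(-\Delta-\lambda^2)^{-1}$, $\operatorname{Im}\lambda>0$, be the Dirichlet resolvent on $\ext$. Our condition on $\K$ is that its boundary values grow at most polynomially: for each $\chi\in C_0^\infty(\R^4)$ there are $C$ and $\ell$ with
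\begin{equation}\label{R}
\|\chi\RR(\lambda)\chi\|_{L^2\to L^2}\le C|\lambda|^\ell,\qquad\lambda\in\R,\ |\lambda|\ge1 .
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{W} and \eqref{R}, and let \eqref{system} be of type $\PP$. For every $R$ there are $N$ and $\e_0>0$ with the following property. If the data vanish for $|x|>R$ and
\begin{equation}\label{small}
\|f\|_{H^{N+1}(\ext)}+\|g\|_{H^N(\ext)}\le\e
\end{equation}
with $\e<\e_0$, then \eqref{system} has a unique global smooth solution. It satisfies
\[
\sum_{|\mu|\le N}\|\partial^\mu u'(t,\cd)\|_2\lesssim\e,\qquad
|u^I(t,x)|\lesssim\e\,\la t\ra^{-3/4}\la x\ra^{-3/4}\la c_It-|x|\ra^{-1/2+d_I}.
\]
\end{theorem}

For scalar equations with $\PP=\emptyset$, global existence is due to H\"ormander \cite{H} when there is no obstacle and to Metcalfe and Sogge \cite{MS4} for star-shaped obstacles. Metcalfe and Morgan \cite{MM} extended both results to systems with several speeds, still with $\PP=\emptyset$ and $\K$ star-shaped. When $u^2$ is present, the known results give almost global existence. See \cite{H,LZ,LS} for $\R^4$, \cite{DMSZ,ZZ} for star-shaped obstacles, and \cite{HM} for obstacles with sufficiently fast local energy decay. Small solutions of $\Box u=u^2$ can blow up \cite{YZ,Z,TW}.

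Condition \eqref{W} admits many undifferentiated terms, and as far as we know Theorem \ref{thm1} is new even when $\K=\emptyset$. With all $d_I=0$, every product of two waves of different speeds may appear in every equation. With $(d_1,d_2,d_3)=(0,1,2)$, before normalization, it covers
\begin{equation}\label{example}
\Box u^1=\cdots,\qquad\Box u^2=(u^1)^2+u^1u^2+\cdots,\qquad\Box u^3=(u^2)^2+u^1u^3+\cdots,
\end{equation}
where the dots are arbitrary derivative and higher order terms coupling all three unknowns. The hierarchy is reminiscent of the weak null condition of Lindblad and Rodnianski \cite{LR} in three dimensions. Condition \eqref{R} holds for star-shaped and, more generally, nontrapping obstacles \cite{Mor,V}, and for Ikawa's unions of convex bodies \cite{I,B2}. It also follows from local energy decay with a loss of derivatives, of the kind assumed in \cite{MS3,HM}; see the end of Section 6.

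Our second result is the converse of the first.

\begin{theorem}\label{thm2}
Let $\K$, the speeds, and $\PP$ be given. Suppose that \eqref{W} has no solution or that \eqref{R} fails. Then there are a semilinear system of type $\PP$ and a number $R$ such that, for every $N$ and $\e>0$, some data $f,g\in C_0^\infty(\{|x|<R\}\backslash\K)$ satisfy \eqref{small} but have no global smooth solution.
\end{theorem}

Thus \emph{small data global existence holds for all systems of type $\PP$ exterior to $\K$ if and only if \eqref{W} and \eqref{R} hold}. For instance, the product of $u^2$ and $u^3$ cannot be permitted in the last equation of \eqref{example}, although the undifferentiated terms would remain triangular. Theorem \ref{thm2} concerns the whole class of systems of type $\PP$. We choose the dimensions $n_I$ and the nonlinearity, and when \eqref{W} fails one higher order term is obtained from Baire's theorem. We make no claim about a particular system whose coefficients have favorable signs or cancellations.

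Two estimates drive the proof of Theorem \ref{thm1}. They are pointwise in $(t,r)$, as in the work of John \cite{J}, and use a Sobolev norm in the angular variable, in the spirit of \cite{LS}. The first bounds the solution by integrals of the source over incoming cones and loses no derivatives. The second shows that a derivative of the solution gains a power of $\la ct-r\ra$. Both follow by converting the four dimensional equation into a two dimensional one. The derivatives lost at the obstacle are recovered by interpolating with a high order energy. To prove that \eqref{W} is necessary, we build a linear system whose potential is larger than the scale invariant size by a factor $\log t$, and we show that its Picard iterates grow too quickly.

\section{Main estimates on $\R_+\times\R^4$}

By scaling and translation we assume from now on that $\K\subset\{|x|<1\}$, that $R\ge1$, and that the data are given at $t=1$. With $r=|x|$ and $c_*=R+\max c_I$, all functions in this section vanish for $r>c_*t$. The letters $c$ and $\kappa$ denote any of the speeds. We set $\eta=10^{-3}$ and
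\[
q_c=ct-r,\qquad w_c=(rt)^{-3/4}\la q_c\ra^{-1/2},\qquad\dot w_c=(rt)^{-3/4}|q_c|^{-1/2},
\]
and abbreviate $q_I=q_{c_I}$, $w_I=w_{c_I}$. The rotations are denoted by $\Omega$, and $Z=(\partial,\Omega)$. We use the norm
\[
|F|_*(t,r)=\|F(t,r\cd)\|_{H^2(S^3)}\approx\sum_{|\mu|\le2}\|\Omega^\mu F(t,r\cd)\|_{L^2(S^3)} .
\]
Recall that $H^2(S^3)$ is an algebra contained in $L^\infty$. Let $E_cF$ be the forward solution of $\Box_cv=F$. In the proofs we rescale time so that $c=1$, and we drop the subscript.

The operator $D=(1-\Delta_{S^3})^{1/2}$ equals $k+1$ on spherical harmonics of degree $k$. Hence $e^{i\theta D}$ is unitary on $H^2(S^3)$, is $2\pi$-periodic, and has mean zero in $\theta$.

\begin{lemma}\label{kernel}
Let $z=((t-s)^2-r^2-\rho^2)/(2r\rho)$. Then
\begin{equation}\label{rep}
EF(t,r\cd)=\int_0^t\!\!\int_0^\infty\Bigl(\frac\rho r\Bigr)^{3/2}\Gamma(z)F(s,\rho\cd)\,d\rho\,ds,
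\end{equation}
where
\[
\Gamma(z)=\frac1{2^{3/2}\pi}\int_{-\pi}^\pi(z+\cos\theta)_+^{-1/2}e^{i\theta D}\,d\theta .
\]
Moreover $\|\Gamma(z)\|\lesssim\gamma(|z-1|)$, with $\gamma(y)=y^{-1/2}(1+y)^{-1}$.
\end{lemma}

\begin{proof}
For $y=re^{i\theta}\in\R^2$ put $\tilde F(t,y)=re^{i\theta D}F(t,r\cd)$. Since
\[
(\partial_r^2+r^{-1}\partial_r-r^{-2}D^2)(rv)=r(\partial_r^2+3r^{-1}\partial_r+r^{-2}\Delta_{S^3})v,
\]
this map intertwines the Laplacians of $\R^4$ and $\R^2$. On each spherical harmonic it preserves smoothness at the origin. Therefore
\begin{equation}\label{twoD}
\widetilde{EF}=e*\tilde F,\qquad e(\tau,y)=(2\pi)^{-1}(\tau^2-|y|^2)^{-1/2}\mathbf 1_{\tau>|y|}.
\end{equation}
Evaluating at $\theta=0$ and using polar coordinates gives \eqref{rep}. We have $\Gamma=0$ for $z<-1$ and $\|\Gamma(z)\|\lesssim1+|\log|z-1||$ for $-1<z\le2$. For $z\ge2$ we subtract $z^{-1/2}$ from $(z+\cos\theta)^{-1/2}$ in the integral and obtain $\|\Gamma(z)\|\lesssim z^{-3/2}$.
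\end{proof}

We shall repeatedly use
\begin{equation}\label{factor}
z-1=\frac{(q-s-\rho)(t-s+r+\rho)}{2r\rho},\qquad z+1=\frac{(q-s+\rho)(t-s+r-\rho)}{2r\rho}.
\end{equation}
For $S\in2^{\mathbb Z}$, we define the \emph{flux} of $F$ through incoming cones by
\[
[F]_S=\max_I\,\sup_\alpha\int_S^{2S}\Bigl(\mathbf 1_{\rho>0}(s\rho)^{3/2}|F|_*(s,\rho)\Bigr)\Big|_{\rho=\alpha-c_Is}\,ds .
\]
On such a cone each $q_J$ is an affine function of $s$ with slope $c_I+c_J$. Also, $\max(|q_J|,|q_K|)\approx s$ if $c_J\ne c_K$. Thus, if $|F|_*\le w_Jw_K\la q_J\ra^a\la q_K\ra^b$ with $|a|,|b|<1/4$, then for $S\ge1$
\begin{equation}\label{flux}
[F]_S\lesssim
\begin{cases}
S^{a+b},&c_J\ne c_K\ \text{ or }\ a+b>0,\\
\log2S,&c_J=c_K,\ a+b=0,\\
1,&c_J=c_K,\ a+b<0 .
\end{cases}
\end{equation}
When $c_J\ne c_K$, the same bound holds for all $S$ with $\dot w$ and $|q|$ in place of $w$ and $\la q\ra$.

\begin{proposition}\label{propFlux}
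If $|d|<1/2$ and $[F]_S\le S^d$ for all $S$, then
\begin{equation}\label{main1}
|E_cF|_*\lesssim r^{-1/2}t^{-1}|q_c|^{-1/2+d}\lesssim\dot w_c|q_c|^d .
\end{equation}
If $F=0$ for $t\le1$, then $|q_c|$ and $\dot w_c$ may be replaced by $\la q_c\ra$ and $w_c$.

If instead $F$ is supported in $\{t\ge1,\ 1\le r\le R_1\}$ and $|F|_*\le t^{-4/3}$, then
\begin{equation}\label{cpct}
|E_cF|_*\le C_{R_1}r^{-3/2}\la q_c\ra^{-4/3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha=s+\rho$. For $s\in[S,2S]$ with $s\le t$ we have $(t-s+r+\rho)/\rho\gtrsim t/S$, so $|z-1|\gtrsim t|q-\alpha|/(rS)$. In the variables $(s,\alpha)$, this range of $s$ contributes to \eqref{rep} at most a constant times
\[
(rS)^{-3/2}[F]_S\int_{0<\alpha\lesssim S}\gamma\Bigl(\frac{t|q-\alpha|}{rS}\Bigr)d\alpha
\lesssim r^{-1/2}t^{-1}S^{-1/2}\Bigl(1+\frac{|q|}S\Bigr)^{-3/2}[F]_S ,
\]
where we used $r\lesssim t$. Summing over $S$ proves the first two claims. For the last, $|z-1|\gtrsim|q-\alpha|$, and $\int\gamma(|q-\alpha|)\la\alpha\ra^{-4/3}d\alpha\lesssim\la q\ra^{-4/3}$.
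\end{proof}

By approximation, \eqref{rep} and \eqref{main1} also apply to rough sources, including the measures $m(\omega)r^{-3}\delta(r-\kappa t)$, $\omega=x/r$. These have flux $O(\|m\|_{H^2})$.

\begin{proposition}\label{propDer}
Let $F$ be smooth and supported where $t\ge1$ and $r\ge1$. If $|F|_*+|F'|_*\le t^{4\eta}\sum_Jw_J^2$, then
\[
|(E_cF)'|_*\lesssim w_c\la q_c\ra^{-10\eta}.
\]
\end{proposition}

\begin{proof}
Let $v=EF$. In the norm of $H^2(S^3)$ we have $r|v'|_*\lesssim\|\partial\tilde v\|$ and, since $\rho\ge1$ on the support, $\|\tilde F\|+\|\partial\tilde F\|\lesssim\rho(|F|_*+|F'|_*)$. Split the kernel $e$ in \eqref{twoD} smoothly into pieces supported in $\tau-|y|\le2$ and in $\tau-|y|\ge1$. For the first piece we let the derivative fall on $\tilde F$. For the second we let it fall on the kernel and use $|\partial e|\lesssim e/(\tau-|y|)$. Both resulting kernels are $O((\tau-|y|)^{-1/4}e)$, and in the polar coordinates used above $\tau-|y|\ge r\rho(z+\cos\theta)/t$. Consequently
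\begin{equation}\label{der1}
|v'|_*\lesssim r^{-7/4}t^{1/4}\sum_\kappa\sum_{S\gtrsim1}S^{-3/2+4\eta}I_S,\qquad
I_S=\iint\frac{\rho^{-1/4}\Gamma_1(z)}{\la\kappa s-\rho\ra}\,d\rho\,ds .
\end{equation}
The integral is over $S\le s\le\min(2S,t)$, $\rho\le c_*s$, and $\Gamma_1(z)=\int_{-\pi}^\pi(z+\cos\theta)_+^{-3/4}d\theta$. This function vanishes for $z<-1$, is bounded by $C(|z-1|^{-1/4}+|z+1|^{-1/4})$, and is $O(z^{-3/4})$ for $z\ge2$. We claim that
\begin{equation}\label{der2}
I_S\lesssim S\log(2+S)\,\la q\ra^{-1/4}(1+|q|/S)^{-1/2}.
\end{equation}

If $|q|\ge CS$ with $C$ large, then \eqref{factor} shows that $\Gamma_1(z)\lesssim(S/|q|)^{3/4}$. The claim follows since $\int\rho^{-1/4}\la\kappa s-\rho\ra^{-1}d\rho\lesssim S^{-1/4}\log(2+S)$.

If $|q|\le CS$, set $X=|q-s+\rho|$ and $Y=|t-s+r-\rho|$. Then $r\lesssim Y+S$, so \eqref{factor} gives
\[
\rho^{-1/4}\Gamma_1(z)\lesssim|q-s-\rho|^{-1/4}+X^{-1/4}\bigl(1+(S/Y)^{1/4}\bigr).
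\]
We integrate first in $s$ along the line $\rho=\kappa s-p$. There $q-s-\rho$ and $t-s+r-\rho$ have nonzero slope, and so does $q-s+\rho$ unless $\kappa=1$. If $\kappa\ne1$, the Schwarz inequality bounds the integral by $CS^{3/4}$. If $\kappa=1$, then $X=|q-p|$ and the bound is $C(S^{3/4}+S|q-p|^{-1/4})$. Integrating against $\la p\ra^{-1}dp$ over $|p|\lesssim S$ yields \eqref{der2}.

By \eqref{der1} and \eqref{der2},
\[
|v'|_*\lesssim t^{-3/2}(t/r)^{7/4}\la q\ra^{-3/4+5\eta}.
\]
On the other hand, \eqref{flux} and Proposition \ref{propFlux}, applied to $F'$, give
\[
|v'|_*\lesssim t^{-3/2}(t/r)^{1/2}\la q\ra^{-1/2+5\eta}.
\]
The geometric mean of these bounds, with weights $1/5$ and $4/5$, is $w\la q\ra^{-1/20+5\eta}$.
\end{proof}

The fundamental solution in four dimensions is not positive. The following substitute will be needed only for Theorem \ref{thm2}.

\begin{lemma}\label{positive}
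Let $p\ge0$, and let $F\ge0$ be a nonzero radial source, homogeneous of degree $p-4$ in $(t,x)$, for which \eqref{rep} converges absolutely almost everywhere. Then $E_cF\ge0$, and $E_cF$ has a positive lower bound on each compact subset of $\{0<r<ct\}$.
\end{lemma}

\begin{proof}
On radial functions $D=1$, so
\[
\Gamma(z)=\frac1{\sqrt2\,\pi}\int_0^{\pi/2}\cos\theta\,\bigl[(z+\cos\theta)_+^{-1/2}-(z-\cos\theta)_+^{-1/2}\bigr]d\theta .
\]
With $\rho=sy$ we have $EF=r^{-3/2}\int y^{3/2}F(1,y)k(t,r,y)\,dy$, where $k=\int_0^ts^{p-3/2}\Gamma(z)\,ds$. If $r>t$, then $z<0$ and $\Gamma(z)\ge0$.

If $r<t$, let $a=t^2-r^2$, $b_\pm=t\pm ry\cos\theta$, and $\Delta_\pm=(b_\pm^2-a(1-y^2))^{1/2}$. Then
\[
2rys(z\mp\cos\theta)=a-2b_\pm s+(1-y^2)s^2,
\]
and this quadratic is positive at $s=0$ and negative at $s=t$. The substitution $a/s=b_\pm+\Delta_\pm\cosh\tau$ gives
\[
k=\frac{\sqrt{ry}}\pi\,a^{p-1/2}\int_0^{\pi/2}\cos\theta\int_0^\infty\bigl[(b_-+\Delta_-\cosh\tau)^{-p}-(b_++\Delta_+\cosh\tau)^{-p}\bigr]d\tau\,d\theta
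\]
for $p>0$. For $p=0$ we truncate at small $s$ and pass to the limit; the inner integral is then replaced by $\log(\Delta_+/\Delta_-)$. Since $|b_-|<b_+$, we have $\Delta_-<\Delta_+$. So the integrands are positive and continuous, and the lemma follows.
\end{proof}

In particular, taking $p=0$ and $y=1$, we find
\begin{equation}\label{explicit}
E\bigl(r^{-3}\delta(r-t)\bigr)=(t^2-r^2)^{-1/2}\bigl(t+\sqrt{t^2-r^2}\bigr)^{-1},\qquad r<t .
\end{equation}

\section{Main estimates on $\R_+\times\ext$}

For functions on $\ext$ and $r<1$, we interpret $|F|_*$ as the supremum of $|F|$ over $\{|x|\le1\}\backslash\K$, and we replace $r$ by $1$ in all weights. We fix a smooth radial $\psi(x)$ which vanishes for $r\le1$ and equals $1$ for $r\ge2$, and a smooth $\zeta(t)$ which vanishes for $t\le3/2$ and equals $1$ for $t\ge2$. Since $t\lesssim\la r\ra\la q_c\ra$,
\begin{equation}\label{margin}
\la r\ra^{-3/2}\la q_c\ra^{-4/3}\lesssim w_c\la q_c\ra^{-1/12}.
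\end{equation}

We use the following result of Burq \cite{B1}, which holds for every obstacle as above. The operator $\chi\RR(\lambda)\chi$ extends continuously to $\R\backslash\{0\}$, and its norm is at most $Ce^{C|\lambda|}$ for $0<\operatorname{Im}\lambda\le1$. Low frequencies are treated in Appendix B.2 of that paper. By the Phragm\'en--Lindel\"of principle, \eqref{R} therefore implies a polynomial bound in the whole upper half plane.

\begin{lemma}\label{local}
Assume \eqref{R}. Given $k$ and $R_1$, there are $k'$ and $C$ such that the following holds. Let $G$ be smooth and supported in $\{t\ge1,\ r\le R_1\}$, with $\sum_{|\mu|\le k'}\|\partial^\mu G(t,\cd)\|_2\le t^{-4/3}$ for $t\le T$. Then the forward Dirichlet solution of $\Box_cu=G$ satisfies
\[
|Z^\mu u|_*\le C\la r\ra^{-3/2}\la q_c\ra^{-4/3},\qquad|\mu|\le k,\ t\le T .
\]
\end{lemma}

\begin{proof}
Take $c=1$ and $R_1\ge2$, and let $\chi=1$ for $r\le3R_1$. Let $\RR_0$ be the free resolvent and $P=[-\Delta,\psi]$. Then $\psi\RR=\RR_0(\psi+P\RR)$ and $\RR\psi=(\psi-\RR P)\RR_0$. Since $\partial_\lambda\RR=2\lambda\RR^2$, we obtain a form of Vodev's identity \cite{Vo}:
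\begin{equation}\label{vodev}
\partial_\lambda\RR=2\lambda\RR(1-\psi^2)\RR+(\psi-\RR P)(\partial_\lambda\RR_0)(\psi+P\RR).
\end{equation}
The free propagator $\chi\sin(t\sqrt{-\Delta})(-\Delta)^{-1/2}\chi$ has norm $O(\la t\ra^{-3})$. Hence $\chi(\partial_\lambda\RR_0)\chi$ is bounded and H\"older continuous of order $1/2$ for $\operatorname{Im}\lambda\ge0$. By local elliptic estimates and duality, $P\RR\chi$ and $\chi\RR P$ are polynomially bounded. So \eqref{vodev} shows that $\chi\RR\chi$ is Lipschitz, with constants growing polynomially in $\lambda$. Enlarging $\chi$ and using the elliptic estimates again, we get the same for $P\RR\chi$ and $\chi\RR P$. A second use of \eqref{vodev} shows that $\partial_\lambda(\chi\RR\chi)$ is H\"older of order $1/2$, with polynomial constants.

For $L$ large, the operator
\[
U(t)=\frac1{2\pi}\int_\R e^{-i\lambda t}(1-i\lambda)^{-L}\chi\RR(\lambda)\chi\,d\lambda
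\]
therefore vanishes for $t<0$ and has norm $O(\la t\ra^{-3/2})$. As $\chi u=U*(1+\partial_t)^LG$, we get $\|\chi\partial_t^ju\|_2\lesssim t^{-4/3}$ for $j\le k'-L$. Elliptic regularity for $\Delta u=\partial_t^2u-G$ and Sobolev's lemma give $|\partial^\mu u|\lesssim t^{-4/3}$ for $r\le2R_1$ and $|\mu|\le k+3$, if $k'$ is large. Finally, $\psi(x/R_1)u$ solves a boundaryless equation whose source is supported in $R_1\le r\le2R_1$. We commute with $Z^\mu$ and apply \eqref{cpct}.
\end{proof}

A cutoff argument in the manner of \cite{ST} now reduces the exterior problem to the free one. We write $F^\flat=\zeta\psi F$, extended by zero.

\begin{proposition}\label{propExt}
Assume \eqref{R}. Given $k$, there is $k_0\ge k+2$ such that the following holds. Let $u$ be a smooth Dirichlet solution of $\Box_cu=F$ for $1\le t\le T$ which vanishes for $r>c_*t$. Suppose that for $|\mu|\le k_0$
\[
\|\partial^\mu u(t,\cd)\|_2\le1\quad(t\le2),\qquad|\partial^\mu F|_*\le t^{4\eta}\sum_Jw_J^2\quad(t\le T).
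\]
Then, for $|\mu|\le k$,
\[
|Z^\mu(u-\psi E_cF^\flat)|_*\lesssim w_c\la q_c\ra^{-1/12},
\]
and $|Z^\mu E_cF^\flat|_*\lesssim t^{-4/3}$ for $1\le r\le2$.
\end{proposition}

\begin{proof}
Let $v=E_cF^\flat$. By \eqref{flux} and Proposition \ref{propFlux}, $|\partial^\mu v|_*\lesssim t^{-3/2+5\eta}$ for $1\le r\le2$ and $|\mu|\le k_0$. Moreover,
\[
\Box_c(\zeta u-\psi v)=\zeta(1-\psi^2)F+[\Box_c,\zeta]u-[\Box_c,\psi]v .
\]
The right side is supported in a fixed ball, and its derivatives of order less than $k_0$ are $O(t^{-4/3})$ in $L^2$. We apply Lemma \ref{local} and \eqref{margin}. The term $(1-\zeta)u$ is controlled by the first hypothesis.
\end{proof}

The last estimate, an instance of the test function method \cite{MP}, will convert growth into blow-up. It does not require \eqref{R}. Let $\mathbf d(x)=\min(1,\operatorname{dist}(x,\K))$.

\begin{lemma}\label{detector}
Let $\phi$ be a smooth Dirichlet solution of $\Box_c\phi=\phi^4+F$ for $t_0-1\le t\le t_0+2$, where $F\ge0$. Then for every ball $B$ of radius $R_1$,
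\[
\int_{t_0}^{t_0+1}\!\!\int_{B\backslash\K}F\,\mathbf d\,dx\,dt\le C(\K,c,R_1).
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be the harmonic function on $\ext$ which vanishes on $\bdy$ and tends to $1$ at infinity. By Hopf's lemma, $\vartheta\approx\mathbf d$. Choose a cutoff $0\le\chi(t,x)\le1$ which equals $1$ on the region of integration and is independent of $x$ for $|x|\le1$. Then $|\Box_c(\vartheta\chi^8)|\lesssim\vartheta\chi^6$, and so
\[
\iint(\phi^4+F)\vartheta\chi^8\le C\iint|\phi|\vartheta\chi^6\le\iint\phi^4\vartheta\chi^8+C' .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $\mathcal E(t)=\sum_{|\mu|\le N}\|\partial^\mu u'(t,\cd)\|_2$. We rely on the standard local theory; see \cite{KSS2} and, for several speeds, \cite{MS3}. For $N$ large and $\e$ small, there is a unique smooth solution for $1\le t\le3$, and $\mathcal E\lesssim\e$ there. It vanishes for $r>c_*t$, and it can be continued as long as $\mathcal E$ stays below a fixed constant. We assume that on $[1,T]$
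\begin{equation}\label{boot}
\mathcal E(t)\le\e^{3/4},\qquad|u^I|_*\le\e^{3/4}w_I\la q_I\ra^{d_I},
\end{equation}
and we shall prove the same bounds with $C\e$ in place of $\e^{3/4}$, where $C$ is independent of $T$. The theorem then follows by continuity.

\emph{Interpolation.} Let $k_0$ be given by Proposition \ref{propExt} with $k=2$. For $t\ge2$ let $\Sigma_t=[t-1,t]\times(\ext)$. Since $d_I\le\eta$, \eqref{boot} implies
\begin{equation}\label{high}
\|u\|_{H^{N+1}(\Sigma_t)}\lesssim\e^{3/4}t^\eta .
\end{equation}
For $1\le r\le c_*t$, let $\mathcal A=[t-1,t]\times\{r\le|x|\le r+1\}$ and $X=\e^{3/4}t^\eta r^{3/2}w_I(t,r)$. Then $X\gtrsim\e^{3/4}t^{-5/4}$, so for $|\nu|\le2$
\[
\|\Omega^\nu u^I\|_{L^2(\mathcal A)}\lesssim X,\qquad\|\Omega^\nu u^I\|_{H^{N-1}(\mathcal A)}\lesssim\e^{3/4}t^3\lesssim t^5X .
\]
Fix $N$ with $5(k_0+5)\le\eta(N-1)$. The interpolation inequality, whose constant is uniform in $r$, gives $\|\Omega^\nu u^I\|_{H^{k_0+5}(\mathcal A)}\lesssim t^\eta X$. We apply Sobolev's lemma in the variables $(t,r)$. Near the obstacle we argue in the same way on $\Sigma_t\cap\{|x|<2\}$. The result is
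\begin{equation}\label{rough}
|\partial^\mu u^I|_*\lesssim\e^{3/4}t^{2\eta}w_I,\qquad|\mu|\le k_0+2 .
\end{equation}
As $H^2(S^3)$ is an algebra on which smooth functions act,
\begin{equation}\label{roughQ}
|\partial^\mu Q|_*\lesssim\e^{3/2}t^{4\eta}\sum_Jw_J^2,\qquad|\mu|\le k_0 .
\end{equation}

\emph{The energy.} Since $w_I\lesssim t^{-5/4}$, \eqref{rough} gives $\|u\|_{W^{2,\infty}(\Sigma_t)}\lesssim\e^{3/4}t^{-5/4+2\eta}$. Let $\Box$ be the diagonal operator with entries $\Box_{c_I}$. For $j\le N$, the function $\partial_t^ju$ vanishes on $\bdy$ and solves
\[
(\Box-B^{\alpha\beta}\partial_\alpha\partial_\beta)\partial_t^ju=\partial_t^jA+[\partial_t^j,B^{\alpha\beta}]\partial_\alpha\partial_\beta u .
\]
By Moser's inequalities on $\Sigma_t$ and \eqref{high}, the norm of the right side in $L^2(\Sigma_t)$ is
\[
\lesssim\|u\|_{W^{2,\infty}(\Sigma_t)}\|u\|_{H^{N+1}(\Sigma_t)}\lesssim\e^{3/2}t^{-5/4+3\eta}.
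\]
This is summable over unit time intervals, as is $\|\partial B\|_\infty\mathcal E$. The energy inequality for symmetric systems yields $\sum_{j\le N}\|\partial_t^ju'\|_2\lesssim\e$. By elliptic regularity,
\[
\mathcal E(t)\lesssim\sum_{j\le N}\|\partial_t^ju'\|_2+\sum_{|\mu|\le N-1}\|\partial^\mu Q\|_2\lesssim\e+\mathcal E(t)^2\lesssim\e .
\]
Here we used $\|u\|_4+\|u\|_\infty\lesssim\mathcal E$ for the undifferentiated factors.

\emph{The pointwise bound.} Let $v^I=E_{c_I}(Q^I)^\flat$. By \eqref{roughQ} and Proposition \ref{propExt},
\begin{equation}\label{split}
|\partial^\mu(u^I-\psi v^I)|_*\lesssim\e w_I\la q_I\ra^{-1/12},\qquad|\mu|\le2 .
\end{equation}
We apply Proposition \ref{propDer} to $(Q^I)^\flat$ and to its first derivatives. Terms in which a derivative falls on $\psi$ are covered by the last claim of Proposition \ref{propExt}. Thus
\begin{equation}\label{gain}
|\partial^\mu u^I|_*\lesssim\e w_I\la q_I\ra^{-10\eta},\qquad1\le|\mu|\le2 .
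\end{equation}

By Taylor's formula, $Q^I$ is a sum of three kinds of terms.

The first are products of a smooth function of $(u,u')$, a component of $(u,u')$, and a component of $(u',u'')$. By \eqref{boot} and \eqref{gain}, they are bounded by $C\e^{3/2}w_Jw_K\la q_J\ra^\eta\la q_K\ra^{-10\eta}$. Their flux is $O(\e^{3/2})$ by \eqref{flux}.

The second are at least cubic in $u$. They are bounded by $C\e^{3/2}t^{-1}\sum_Jw_J^2$ and also have flux $O(\e^{3/2})$.

The third are bilinear in $u^J,u^K$ with $(I,J,K)\in\PP$. Their flux is $O(\e^{3/2}S^{d_J+d_K})$, except when $c_J=c_K$ and $d_J=d_K=0$, in which case it is $O(\e^{3/2}\log2S)$.

By \eqref{W}, we conclude that $[(Q^I)^\flat]_S\lesssim\e^{3/2}S^{d_I}$. Proposition \ref{propFlux} and \eqref{split} now give $|u^I|_*\lesssim\e w_I\la q_I\ra^{d_I}$, which completes the proof.\qed

\section{Proof of Theorem \ref{thm2}: the nonlinearity}

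In this section we assume that \eqref{R} holds and that \eqref{W} has no solution.

\subsection{The system}
Write $I\to J$ if $(I,J,K)\in\PP$ for some $K$. Call $I$ \emph{growing} if a directed path, possibly of length zero, leads from $I$ to an index $L$ for which there is $(L,J,J')\in\PP$ with $c_J=c_{J'}$.

There must be a triple $(I,J,K)\in\PP$ for which $K$ is growing and a path leads from $J$ to $I$. Suppose not. Set $d_I=0$ if $I$ is not growing, and otherwise set $d_I=2^{\nu(I)}$, where $\nu(I)$ is the number of indices reachable from $I$. Let $(I,J,K)\in\PP$. If $I$ is not growing, then neither are $J$ and $K$, and $c_J\ne c_K$. If $I$ is growing and is reachable from $J$, then $d_J=d_I$ and $d_K=0$; likewise with $J$ and $K$ exchanged. In the remaining case $d_J,d_K\le d_I/2$. So \eqref{W} holds, a contradiction.

We thus have a cycle $(I_i,I_{i+1},K_i)\in\PP$, $i\in\mathbb Z/k\mathbb Z$, with $K_1$ growing. A shortest path from $L_0=K_1$ provides triples $(L_j,L_{j+1},M_j)\in\PP$ with $c_{L_{j+1}}\ne c_{M_j}$ for $0\le j<l$, and a triple $(L_l,J,J')\in\PP$ with $c_J=c_{J'}$.

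We introduce complex unknowns $a_I,b_I$ in block $I$ for each $I$, $v_j$ in block $L_j$, and $u_i$ in block $I_i$. We also put real unknowns $a_*,b_*,\phi$ in the first block. In the following system, each $\Box$ has the speed of the block of its unknown:
\begin{equation}\label{bad}
\begin{aligned}
&\Box a_I=0,\qquad\Box b_I=(\partial_ta_I)^2,\qquad\Box a_*=0,\qquad\Box b_*=(\partial_ta_*)^2,\\
&\Box v_l=b_Jb_{J'},\qquad\Box v_j=b_{M_j}v_{j+1}\quad(j<l),\\
&\Box u_1=v_0u_2+h(b_*),\qquad\Box u_i=b_{K_i}u_{i+1}\quad(2\le i\le k),\\
&\Box\phi=\phi^4+|u_1|^4 .
\end{aligned}
\end{equation}
Here $h$ belongs to the Fr\'echet space $\mathcal F$ of functions in $C^\infty(\R)$ with $h(0)=h'(0)=h''(0)=0$. Regarded as a real system, \eqref{bad} is of type $\PP$.

Fix a nonzero real radial $g\in C_0^\infty(\{1/2<r<1\})$, and let $g_R=R^{-2}g(\cd/R)$ with $R$ large. We give each $a_I$ the data $(0,\xi g_R)$, where $\xi\in\mathbb C$ and $|\xi|\le\e$, and we give $a_*$ the data $(0,\e g_R)$. All other data vanish. Then $b_J=b_{J'}$, and $a_I,b_I,v_j$ are powers of $\xi$ times their values at $\xi=1$. From now on these symbols denote the values at $\xi=1$. In particular $b_*=\e^2b_1$.

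Let $V_1=v_0$ and $V_i=b_{K_i}$ for $2\le i\le k$, and let $E_i^\K$ be the forward Dirichlet solution operator with speed $c_{I_i}$. The system for the $u_i$ is linear. Hence, for some integer $\nu>0$,
\begin{equation}\label{series}
u_1=\sum_{n\ge0}\xi^{\nu n}u^{(n)},\qquad u^{(0)}=E_1^\K h(\e^2b_1),\qquad u^{(n+1)}=E_1^\K V_1\cdots E_k^\K V_k\,u^{(n)} .
\end{equation}
The series converges in the energy norm on bounded time intervals.

\subsection{Asymptotics of the potentials}
In this subsection $F=O(W)$ means that $|Z^\mu F|_*\lesssim_\mu W$ for every $\mu$. A function associated with the speed $c$ is \emph{negligible} if it is $O(w_c\la q_c\ra^{-\delta})$ for some $\delta>0$. Applying Propositions \ref{propExt} and \ref{propFlux} and \eqref{flux} to each equation in turn, we find that $a_I$ is negligible, that $b_I=O(w_I)$, and that $v_j=O(w_{L_j}\la q_{L_j}\ra^\delta)$ for every $\delta>0$. All of them are $O(t^{-4/3})$ for $r\le2$.

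We multiply these functions by $\zeta\psi$ and extend them by zero. This changes them by negligible terms, and it changes their products by terms of flux $O(S^{-1})$. By the same propositions, modulo negligible terms,
\begin{equation}\label{free}
b_I=E_{c_I}(\partial_ta_I)^2,\qquad v_l=E_{c_{L_l}}(b_J^2),\qquad v_j=E_{c_{L_j}}(b_{M_j}v_{j+1}).
\end{equation}
Let $\DD_\lambda v=\lambda^2v(\lambda t,\lambda x)$ and $G_\lambda=\lambda^4G(\lambda t,\lambda x)$, so that $\DD_\lambda E_cG=E_cG_\lambda$.

Consider a smooth $G$ supported in $\{t\ge1,\ 1\le r\le c_*t\}$. We say that $G$ is \emph{concentrated}, at speed $\kappa$ and with mass $m\in C^\infty(S^3)$, if for some $\delta>0$ we have $G=O(w_\kappa^2\la q_\kappa\ra^{-\delta})$ and
\[
\Bigl\|\int G(t,r\cd)r^3dr-m\Bigr\|_{C^j(S^3)}\lesssim_jt^{-\delta}\quad\text{for all }j .
\]

\begin{lemma}\label{conc}
{\rm(a)} If $G$ is concentrated, then for all small $\delta>0$
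\[
\bigl|E_cG-E_c\bigl(mr^{-3}\delta(r-\kappa t)\bigr)\bigr|_*\lesssim\dot w_c|q_c|^{-\delta}.
\]

{\rm(b)} Let $F_1,F_2=O(w_\kappa)$ be supported where $t,r\ge1$ and $q_\kappa\ge-C$. Suppose that $\Box_\kappa F_i=O(t^{-3})$ for $r\ge\kappa t/2$ and that $F_2$ is negligible. Then $F_1F_2$ is concentrated.

The constants depend only on those in the hypotheses.
\end{lemma}

\begin{proof}
(a) We first show that $|E_cG|_*\lesssim w_c\la q_c\ra^{-\delta'}$ for some $\delta'>0$ when $m=0$. Let $H=r^{-3}\int_r^\infty G\rho^3d\rho$, so that $G=-\operatorname{div}(\omega H)$. Let $\beta\in C_0^\infty((-2,2))$ equal $1$ on $[-1,1]$, and let $\chi=\beta(q_\kappa/t^\eta)(1-\beta(t/C))$, with $C$ so large that $r\approx t$ and $r\ge1$ on the support. Then
\[
G=(1-\chi)G+H\partial_r\chi-\operatorname{div}(\chi\omega H).
\]
Since $m=0$, we have $|H|_*\lesssim t^{-3-\eta\delta}$ on the support of $\partial_r\chi$. So the first two terms have flux $O(S^{-\eta\delta})$, and Proposition \ref{propFlux} applies to them. Also $\chi\omega H=O(t^\eta w_\kappa^2)$, so Proposition \ref{propDer} applies to the last term.

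In general, $G-G_{1/2}$ is concentrated with mass zero. Rescaling the bound just proved gives
\[
|(\DD_{2^j}-\DD_{2^{j-1}})E_cG|_*\lesssim\dot w_c|2^jq_c|^{-\delta}
\]
for all small $\delta$. We sum over $j\ge1$. The limit is the stated one, because $G_\lambda\to mr^{-3}\delta(r-\kappa t)$ as $\lambda\to\infty$, in the sense of distributions supported in $r\le c_*t$.

(b) For $r\ge\kappa t/2$,
\[
(\partial_t-\kappa\partial_r)(\partial_t+\kappa\partial_r)(r^{3/2}F_i)=r^{3/2}\Box_\kappa F_i+\kappa^2r^{-1/2}(\Delta_{S^3}-\tfrac34)F_i=O(t^{-3/2}).
\]
Integrating along incoming lines from the edge of the support, we obtain $(\partial_t+\kappa\partial_r)(r^{3/2}F_i)=O(t^{-3/2+\eta})$ for $q_\kappa\le t^\eta$. Hence, for $t\in[T,2T]$, the part of $\int F_1F_2r^3dr$ on which $q_\kappa\le T^\eta$ varies by $O(T^{-1/2+2\eta})$. The remaining part is $O(T^{-\eta\delta})$. Summing over dyadic $T$ proves convergence at a polynomial rate.
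\end{proof}

By part (b), $(\partial_ta_I)^2$ is concentrated, with some mass $m_I$. So, for small $\delta$,
\begin{equation}\label{B}
|b_I-B_I|_*\lesssim\dot w_I|q_I|^{-\delta},\qquad B_I=E_{c_I}\bigl(m_Ir^{-3}\delta(r-c_It)\bigr).
\end{equation}
The function $B_I$ is homogeneous of degree $-2$. Moreover, $\DD_\lambda b_I-b_I$ is negligible, uniformly for $1/2\le\lambda\le1$. Indeed, its source has mass zero. Its rotational derivatives are therefore covered by the first step in the proof of (a), and all its other derivatives by Proposition \ref{propDer}.

We turn to $v_l$. By part (b), $(\DD_\lambda b_J)^2-b_J^2=(\DD_\lambda b_J+b_J)(\DD_\lambda b_J-b_J)$ is concentrated, uniformly for these $\lambda$. Its mass is $\lim_{t\to\infty}(\mathcal M(\lambda t)-\mathcal M(t))$, where $\mathcal M(t)=\int b_J^2r^3dr$. It must equal $m'\log\lambda$, where, by \eqref{B},
\begin{equation}\label{mprime}
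m'=\lim_{t\to\infty}\frac{\mathcal M(t)}{\log t}=\lim_{t\to\infty}\frac1{\log t}\int_{q_J\ge1}B_J^2\,r^3dr .
\end{equation}
Define functions homogeneous of degree $-2$ by
\begin{equation}\label{Y}
Y_l=E_{c_{L_l}}\bigl(m'r^{-3}\delta(r-c_Jt)\bigr),\qquad Y_j=E_{c_{L_j}}(B_{M_j}Y_{j+1})\quad(j<l).
\end{equation}
Since $c_{M_j}\ne c_{L_{j+1}}$, \eqref{flux} and \eqref{main1} give $|Y_j|_*\lesssim\dot w_{L_j}$. We claim that there are functions $v_j^\infty$ such that, for all small $\delta$ and all $\lambda>0$,
\begin{equation}\label{vinf}
|v_j-v_j^\infty|_*\lesssim\dot w_{L_j}|q_{L_j}|^{-\delta},\qquad\DD_\lambda v_j^\infty=v_j^\infty+Y_j\log\lambda .
\end{equation}
For $j=l$, part (a) gives $|\DD_\lambda v_l-v_l-Y_l\log\lambda|_*\lesssim\dot w_{L_l}|q_{L_l}|^{-\delta}$ for $1/2\le\lambda\le1$. Rescaling and summing as before, we see that $v_l^\infty=\lim_{\lambda\to\infty}(\DD_\lambda v_l-Y_l\log\lambda)$ exists and satisfies \eqref{vinf}. For $j<l$, set $v_j^\infty=E_{c_{L_j}}(B_{M_j}v_{j+1}^\infty)$, which has the required scaling. The difference of the sources is
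\[
(b_{M_j}-B_{M_j})v_{j+1}+B_{M_j}(v_{j+1}-v_{j+1}^\infty).
\]
As the two speeds differ, it has flux $O(S^{-\delta})$ for all $S$. So \eqref{vinf} follows from \eqref{free} and \eqref{main1}.

\subsection{Similarity variables}
Let $s=\log t$ and $y=x/t$. On the ball $|y|\le c_*$ set
\[
\varpi=|y|^{-3/4}+\sum_I\bigl||y|-c_I\bigr|^{-3/4},
\]
\[
\mathcal X=\varpi L^\infty,\qquad\mathcal H=L^2(\varpi\,dy),\qquad\mathcal H'=L^2(\varpi^{-1}dy).
\]
Multiplication maps $\mathcal X\times\mathcal H$ to $\mathcal H'$. By Hardy's inequality, $\dot H^{3/8}(\R^4)$ restricts to $\mathcal H$, and by duality $\mathcal H'\subset\dot H^{-3/8}(\R^4)$.

Let $\mathbf V_i(s,y)=t^2V_i(t,ty)$ for the potentials in \eqref{series}, extended by zero to the obstacle and to $s<0$. Define $\mathbf V_0$ in the same way from $b_1$. Let $W_0$, $W_1$, and $W_i$ $(2\le i\le k)$ be the restrictions to $t=1$ of $B_1$, $Y_0$, and $B_{K_i}$. By \eqref{B} and \eqref{vinf},
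\begin{equation}\label{pot}
\|\mathbf V_i(s)-\mathbf V_i^\infty(s)\|_{\mathcal X}\lesssim e^{-\delta s},\qquad s\in\R,
\end{equation}
where $\mathbf V_1^\infty=sW_1+W_1'$ for some $W_1'\in\mathcal X$, and $\mathbf V_i^\infty=W_i$ for $i\ne1$.

For a given speed $c$ and $0\le\sigma\le1$, let $\mathcal S_\sigma(\tau)=\sin(c\tau\sqrt{-\Delta})/(c\sqrt{-\Delta})$. Here $\Delta$ is the Dirichlet Laplacian outside $\sigma\K$, or the free Laplacian if $\sigma=0$, and the result is extended by zero. For $0\le\tau\le1$, these operators are uniformly bounded from $H^{-1}(\R^4)$ to $L^2$ and from $L^2$ to $H^1(\R^4)$, hence from $H^{-1/2}$ to $H^{1/2}$.

If $F\in H^4$ and $v=\mathcal S_0(\tau)F$, then $\psi(x/\sigma)v$ solves a Dirichlet problem whose source has $H^{-1}$ norm
\[
\lesssim\|\nabla(\psi(\cd/\sigma))\|_2\|v\|_{W^{1,\infty}}\lesssim\sigma\|F\|_{H^4}.
\]
The cutoff changes $F$ and $v$ by $O(\sigma^2\|F\|_{H^4})$ in $L^2$. So $\|\mathcal S_\sigma-\mathcal S_0\|_{H^4\to L^2}\lesssim\sigma$, and by interpolation $\|\mathcal S_\sigma-\mathcal S_0\|_{H^{-3/8}\to H^{3/8}}\lesssim\sigma^{1/36}$.

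Suppose that $u=E_i^\K F$, and put $U(s,y)=u(t,ty)$ and $\mathbf F(s,y)=t^2F(t,ty)$. Duhamel's formula becomes
\[
U(s)=(\mathcal G_i\mathbf F)(s)=\int_0^\infty G_i(s,\tau)\mathbf F(s-\tau)\,d\tau,
\]
where
\[
G_i(s,\tau)f=e^\tau\mathcal S_{e^{-s}}(1-e^{-\tau})[f(e^\tau\cd)].
\]
Define $G_i^\infty(\tau)$ and $\mathcal G_i^\infty$ in the same way using $\mathcal S_0$, and set $G_i(s,\tau)=G_i^\infty(\tau)$ for $s<0$. Since $\|f(e^\tau\cd)\|_{\dot H^{-3/8}}=e^{-19\tau/8}\|f\|_{\dot H^{-3/8}}$, we have, as operators from $\mathcal H'$ to $\mathcal H$ and for $\delta\le1/36$,
\begin{equation}\label{G}
\|G_i(s,\tau)\|+\|G_i^\infty(\tau)\|\lesssim e^{-11\tau/8},\qquad\|G_i(s,\tau)-G_i^\infty(\tau)\|\lesssim e^{-\delta s}e^{-11\tau/8}.
\end{equation}
The operator $N_i=\int_0^\infty G_i^\infty(\tau)\,d\tau:\mathcal H'\to\mathcal H$ is compact, since it factors through $H^{1/2}$. The function $N_if$ is the value at $t=1$ of $E_{c_{I_i}}(t^{-2}f(x/t))$.

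Let $c_{\min}=\min c_I$ and $\mathcal J=\{c_{\min}/3\le|y|\le c_{\min}/2\}$, and set
\[
\mathcal T=N_1W_1\cdots N_kW_k,\qquad\alpha_n=\int_{\mathcal J}\mathcal T^nN_1W_0\,dy .
\]

\begin{lemma}\label{spectral}
If $R$ is large, then $\limsup_{n\to\infty}|\alpha_n|^{1/n}>0$.
\end{lemma}

\begin{proof}
Let $a_I^0$ be the free wave with the same data as $a_I$. It is radial, and its energy is independent of $R$. By equipartition of energy, $\int(\partial_ta_I^0)^2r^3dr$ tends to a positive constant $m_I^0$ which is independent of $R$. For $r\le2$ we have
\[
|\partial^\mu\partial_ta_I^0|\lesssim R^{-2}\la t/R\ra^{-3}\lesssim R^{-2/3}t^{-4/3}.
\]
Lemma \ref{local}, with $R_1=2$, gives $|\partial_t(a_I-\psi a_I^0)|_*\lesssim R^{-2/3}\la r\ra^{-3/2}\la q_I\ra^{-4/3}$, uniformly in $R$. Hence $m_I\to m_I^0$ in $H^2(S^3)$ as $R\to\infty$.

The functions in \eqref{B} and \eqref{Y} are supported in $r\le t\max c_I$, so \eqref{main1} applies to them with constants independent of $R$. Thus $B_I$ converges, in the norm $\sup|\cd|_*/\dot w_I$, to a radial limit. By \eqref{mprime} and \eqref{explicit}, $m'$ converges in $H^2(S^3)$ to a positive constant. The $Y_j$ then converge as well. So each $W_i$ converges in $\mathcal X$ to a radial function $W_i^0$. By repeated use of Lemma \ref{positive} with $p=0$, $W_i^0\ge0$, and $W_i^0$ has a positive lower bound on $\mathcal J$.

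We may work on the fixed ball $|y|\le\max c_I$. There $\mathcal T$ converges in norm to the compact operator $\mathcal T_0$ formed from the $W_i^0$. Lemma \ref{positive} with $p=2$ shows that $N_iW_i^0$ preserves nonnegative radial functions and that $N_i(W_i^0\mathbf 1_{\mathcal J})\gtrsim\mathbf 1_{\mathcal J}$. Likewise $N_1W_0^0\gtrsim\mathbf 1_{\mathcal J}$. So the limiting coefficients satisfy $\alpha_n^0\ge\mu_0^{n+1}$ for some $\mu_0>0$.

The function $\Phi_0(\xi)=\int_{\mathcal J}(1-\xi\mathcal T_0)^{-1}N_1W_0^0\,dy$ is meromorphic in $\mathbb C$, and its Taylor coefficients are the $\alpha_n^0$. It therefore has a pole. Thus $\oint\xi^j\Phi_0\,d\xi\ne0$ for some $j\ge0$ and some circle on which $1-\xi\mathcal T_0$ is invertible. For large $R$ the same is true of the meromorphic function with Taylor coefficients $\alpha_n$. That function is not entire, which proves the lemma.
\end{proof}

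\subsection{Conclusion}
Fix $R$ as in Lemma \ref{spectral}, and suppose that Theorem \ref{thm2} is false. Then for each $h\in\mathcal F$ there is $\e\in\{1,\frac12,\frac13,\dots\}$ such that \eqref{bad} has a global solution for all $|\xi|\le\e$. By Lemma \ref{detector}, $\|u_1\|_{L^4(\mathcal Q)}\le C_0$ for every unit space-time cube $\mathcal Q\subset\{t\ge2,\ r\ge2\}$, with $C_0$ independent of $h$, $\e$, and $\xi$. Cauchy's estimate, applied to \eqref{series}, gives
\[
\e^{\nu n}\|u^{(n)}\|_{L^4(\mathcal Q)}\le C_0\quad\text{for all $n$ and $\mathcal Q$}.
\]
Each $u^{(n)}$ depends linearly and continuously on $h$. So, for fixed $\e$, these inequalities define a closed, convex, symmetric subset of $\mathcal F$. By Baire's theorem, one of these sets is a neighborhood of $0$. Hence there are $\e$, $N$, and $C$ such that
\begin{equation}\label{upper}
\|u^{(n)}\|_{L^4(\mathcal Q)}\le C^{n+1}\|h\|_{C^N([-N,N])}\quad\text{for all $h\in\mathcal F$, $n$, and $\mathcal Q$}.
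\end{equation}

Let $L\ge1$ be a constant to be chosen. Given $n\ge1$, let $s_n=2Ln+1$ and, with $\beta$ as above,
\[
h(x)=\e^{-2}x\bigl(1-\beta(\e^{-2}e^{3s_n}x)\bigr).
\]
Then $\|h\|_{C^N([-N,N])}\le C_L^n$. The difference $h(\e^2b_1)-b_1$ is $O(e^{-3s_n})$ and vanishes wherever $b_1$ does. So for $s\le s_n$, \eqref{pot} with $i=0$ remains valid when $b_1$ is replaced by $h(\e^2b_1)$, uniformly in $n$ and $L$.

Let $U_j(s,y)=u^{(j)}(t,ty)$, and define
\[
P_0=N_1W_0,\qquad P_{j+1}=\mathcal G_1^\infty\mathbf V_1^\infty\cdots\mathcal G_k^\infty\mathbf V_k^\infty P_j .
\]
The operator $\mathcal G_i^\infty$ maps polynomials in $s$ to polynomials, does not raise the degree, and applies $N_i$ to the top coefficient. Only $\mathbf V_1^\infty$ depends on $s$. Thus $P_n$ is a polynomial of degree at most $n$, and its coefficient of $s^n$ is $\mathcal T^nN_1W_0$.

For $j\le n$ and $\tau\ge0$ we have $(n+|s-\tau|)^j\le e^\tau(n+|s|)^j$, and $e^{(1+\delta-11/8)\tau}$ is integrable. In $\mathcal X$, the functions $\mathbf V_1$ and $\mathbf V_1^\infty$ are $O(n+|s|)$, and the other potentials are bounded. We write each step of the comparison as
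\[
\mathcal G\mathbf VU-\mathcal G^\infty\mathbf V^\infty P=\mathcal G\mathbf V(U-P)+\mathcal G(\mathbf V-\mathbf V^\infty)P+(\mathcal G-\mathcal G^\infty)\mathbf V^\infty P .
\]
By \eqref{pot}, \eqref{G}, and induction on $j\le n$, we obtain for $s\le s_n$
\[
\|P_j(s)\|_{\mathcal H}\le C_1^{j+1}(n+|s|)^j,\qquad\|U_j(s)-P_j(s)\|_{\mathcal H}\le C_1^{j+1}(n+|s|)^je^{-\delta s},
\]
with $C_1$ independent of $n$ and $L$.

The scalar polynomial $p(s)=\int_s^{s+1}\int_{\mathcal J}P_n\,dy\,ds'$ has degree at most $n$, and its coefficient of $s^n$ is $\alpha_n$. By \eqref{upper}, the corresponding average of $U_n$ is at most $C_L^n$, after enlarging $C_L$. Chebyshev's inequality for the leading coefficient of a polynomial, on the interval $[Ln,2Ln]$, now yields for large $n$
\[
|\alpha_n|(Ln/4)^n\le\max_{[Ln,2Ln]}|p|\le C_L^n+C\,C_1^{n+1}(4Ln)^ne^{-\delta Ln}.
\]
Hence $\limsup|\alpha_n|^{1/n}\le16C_1e^{-\delta L}$. As $L$ is arbitrary, this contradicts Lemma \ref{spectral}.\qed

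\section{Proof of Theorem \ref{thm2}: the obstacle}

Suppose now that \eqref{R} fails. We use a single block, normalize its speed to $1$, and pose the data at $t=0$.

We first construct compactly supported quasimodes; compare \cite{St}. There are $R_0\ge1$, a sequence $\lambda\to\infty$, and functions $F$ supported in $r<R_0$ such that $U=\RR(\lambda)F$ has norm $1$ in $L^2(\{r<R_0+1\})$, while $\|F\|_2=O(\lambda^{-\infty})$. For $r\ge R_0$, expand $r^{3/2}U$ in an orthonormal basis of spherical harmonics. Each coefficient $y(r)$ is a multiple of $r^{1/2}H^{(1)}_\nu(\lambda r)$ for some $\nu\ge1$. It solves
\[
y''=(V-\lambda^2)y,\qquad V=(\nu^2-\tfrac14)r^{-2}.
\]
By Nicholson's formula \cite[\S13.74]{W}, $|y|$ decreases to a limit $y_\infty$. By Green's formula, $\lambda\sum y_\infty^2=|\operatorname{Im}\int F\bar U|=O(\lambda^{-\infty})$.

The quantity $|y'|^2+(\lambda^2-V)|y|^2$ increases to $2\lambda^2y_\infty^2$. So if $V(4R_0)\le\lambda^2/2$, then $|y|\le2y_\infty$ for $r\ge4R_0$. Otherwise $V\ge2\lambda^2$ on $[R_0,2R_0]$, and $|y|''\ge\lambda^2|y|$ there. The maximum principle and monotonicity then give $|y(r)|\le2e^{-\lambda R_0/2}|y(R_0)|$ for $r\ge2R_0$. By elliptic estimates, $\sum|y(R_0)|^2$ is polynomially bounded in $\lambda$.

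Thus $U$ is $O(\lambda^{-\infty})$ in $L^2(\{4R_0<r<7R_0\})$, and hence in $H^1(\{5R_0<r<6R_0\})$. We cut off there, take the real or imaginary part, and normalize. This produces real functions $\varphi\in H^2\cap H^1_0(\ext)$, supported in $r\le6R_0$, with
\[
\|\varphi\|_2=1,\qquad\|(\Delta+\lambda^2)\varphi\|_2=O(\lambda^{-\infty}),\qquad\|\varphi\|_{H^2}\lesssim\lambda^2,\qquad\|\varphi\|_4\gtrsim1 .
\]

Let $R=7R_0$ and $N\ge1$. We cut $\varphi$ off near $\bdy$ and mollify, at scales which are negative powers of $\lambda$. This gives $f\in C_0^\infty(\{r<R\}\backslash\K)$ with $\|f-\varphi\|_{H^1}\le\lambda^{-1}$ and $\|f\|_{H^{N+1}}\le\lambda^{C_N}$. Consider
\[
\Box u=0,\qquad\Box v=u^3,\qquad\Box\phi=\phi^4+v^4,
\]
which is of type $\PP$ for every $\PP$. Let $u$ have data $(\sigma f,0)$ with $\sigma=\lambda^{-C_N-1}$, and let the other data vanish. Then \eqref{small} holds with $\e=\lambda^{-1}$. Suppose that the solution is global.

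Put $T=\sigma^{-3}\lambda^3$ and $\Phi=\varphi\cos\lambda t$. As $T$ is a power of $\lambda$, the energy and Sobolev inequalities show that $\|\sigma^{-1}u-\Phi\|_4\to0$, uniformly for $t\le T+1$. Also $\|u^3\|_2\lesssim1$, so $\|v(t,\cd)\|_{L^2(\{r<R\})}\lesssim t$. Let $\chi(t)$ be a translate of a fixed nonnegative cutoff, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Then
\begin{align*}
\lambda^3\|\varphi\|_4^4&\lesssim\iint u^3\chi\Phi=\iint v\,\Box(\chi\Phi)\\
&\lesssim\lambda\|\varphi\|_4\,\|v\|_{L^{4/3}([T,T+1]\times\{r<R\})}+O(\lambda^{-\infty}).
\end{align*}
Since $\mathbf d^{-1/2}$ is locally integrable, H\"older's inequality and Lemma \ref{detector} bound the last norm by a constant. This is impossible for large $\lambda$, and Theorem \ref{thm2} is proved.\qed

The linear solution $u$ above keeps local energy $\gtrsim\sigma^2$ in $\{r<R\}$ up to any polynomial time in $\lambda$, while its data have norm at most $\sigma\lambda^{C_N}$. Hence local energy decay on every ball, at a polynomial rate and with a finite loss of derivatives, implies \eqref{R}.

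\end{document}
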